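\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\Name}[1]{\textsc{#1}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tA}{\widetilde{\mathcal{A}}}
\newcommand{\tN}{\widetilde{\mathcal{N}}}
\newcommand{\tU}{\widetilde{U}}
\newcommand{\tO}{\widetilde{\Omega}}
\newcommand{\tw}{\tilde{\omega}}
\newcommand{\ta}{\tilde{\alpha}}
\newcommand{\tj}{\tilde{\jmath}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Haag's Theorem without the Split Property}
\author{Claude}
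\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\A$ and $\tA$ be \Name{Poincar\'e} covariant nets in $d$ space-time
dimensions, in vacuum representations with the \Name{Reeh-Schlieder} and
\Name{Bisognano-Wichmann} properties. Suppose that a unitary carries the
time-zero algebras of $\A$ onto those of $\tA$, with no condition on vacua
or symmetries. We prove that for $d\geq4$ the two theories are unitarily
equivalent. \Name{Weiner} obtained this conclusion from the split property
and expected that assumption to be unnecessary. We show by a counterexample
that it cannot be dropped for $d=2$.

For conformal nets, chiral or in $d\geq 3$, an isomorphism over one
arbitrarily small interval or ball already implies equivalence. The case
$d=3$ without conformal symmetry remains open.
\end{abstract}

\section{Introduction}
\label{sec:intro}

In mechanics the observables at one instant of time tell us nothing about
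the forces. In relativistic quantum field theory they tell us a great deal.
By the theorem of \Name{Haag}, \Name{Hall} and \Name{Wightman}
\cite{Ha55,HW57}, a field which agrees with a free field at time zero is
free, so that there is no interaction picture.

The hypothesis of that theorem matches individual fields, and with them
their transformation laws. From the algebraic point of view fields are only
coordinates, and the kinematics of a theory is the assignment of
\Name{von Neumann} algebras to regions of space. A unitary which matches two
such assignments may move the vacuum and need not even intertwine the space
translations. One would like to know whether the two theories have to be
equivalent all the same.

\Name{Weiner} \cite{We11} proved that they are, if the split property holds.
He obtains the equivalence as a limit of a sequence of unitaries. The split
property enters through a compactness argument, modelled on that of
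\Name{Doplicher} and \Name{Longo} \cite{DL84}, which provides a convergent
subsequence. Among his assumptions it is the only one not guaranteed for a
net associated with \Name{Wightman} fields, and he expected that it could be
removed (\cite{We11}, sections 1.2, 1.3 and the end of section 2). As far as
we know the question has stayed open. Without the split property the group
of internal symmetries need not be compact, as infinitely many free fields
of equal mass show, and the compactness argument is lost.

We find that the answer depends on the dimension. In four or more dimensions
the theorem holds with no phase space condition and no mass gap. In two
dimensions it is false: there are free theories with equivalent time-zero
nets of which only one contains a particle of mass $1$. For conformal nets,
chiral or in at least three dimensions, it holds in a stronger, purely local
form.

We keep \Name{Weiner}'s plan of producing the equivalence as a limit, but we
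prove convergence by an estimate. A translation is a product of two modular
conjugations. We show that the modular conjugations of the two theories are
close on a bounded region as soon as the vacuum of one theory is nearly
reflection positive for the other {\em on that region}. The spectrum
condition makes the defect of positivity summable along almost every ray to
spacelike infinity. Four dimensions need particular care, since the usual
cluster estimate just fails to give summability there. We shall see that the
slowest long range correlations do not contribute to the defect.

\section{Preparations and first estimates}
\label{sec:prep}

We write $d=s+1$. Following \cite{We11}, a double cone is the interior
$K^\diamond$ of the causal completion of a bounded, open, connected and
simply connected subset $K$ of a spacelike hyperplane. A {\em theory}
$(\A,U,\Omega)$ is an isotonous, local net of \Name{von Neumann} algebras
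over the double cones, covariant under a strongly continuous unitary
representation $U$ of the connected \Name{Poincar\'e} group, such that:
\begin{itemize}
\item the spectrum condition $|\mathbf P|\leq P_0$ holds;
\item the $U$-invariant unit vector $\Omega$ spans the space of translation
  invariant vectors;
\item $\Omega$ is cyclic for the algebra of every double cone;
\item for each wedge, the modular group with respect to $\Omega$ of the
  algebra generated by the double cones in it is given by its boosts, as in
  \cite{BW75}.
\end{itemize}
These are assumptions (1)--(7) of \cite{We11}. They imply irreducibility.
Two theories are {\em equivalent} if one unitary intertwines their nets,
their representations and their vacua. We put
$\omega=\langle\Omega,\cdot\,\Omega\rangle$ and $\alpha_g=\mathrm{Ad}\,U(g)$.
A tilde marks the objects of a second theory.

We identify the time-zero hyperplane with $\R^s$ and write $\A(K)$ for
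$\A(K^\diamond)$. For an open half-space $S\subset\R^s$ let $\A(S)$ be the
algebra of the wedge over $S$. It is generated by the $\A(K)$ with $K$ a ball
in $S$. Indeed, after an arbitrarily small inward translation any double cone
in the wedge lies in such a $K^\diamond$, and $U$ is continuous.

Let $d\geq3$ for the rest of this section. By \Name{Takesaki}'s theorem
$\A(S)'$ is the algebra of the opposite half-space. The modular conjugation
$J$ of $\A(S)$ therefore depends only on the {\em wall} $\partial S$. It
satisfies $JU(g)J=U(rgr)$, where $r$ is the reflection in the wall combined
with time reversal; see \cite{GL95} for $d=4$ and the Euler Element Theorem
of \cite{MN24} for general $d$. Hence the antilinear automorphism
$j=J\cdot J$ maps $\A(S_1)$ onto $\A(rS_1)$ for every half-space $S_1$. If
$j_0,j_1$ belong to two walls with unit normal $e$, the second displaced from
the first by $e/2$, then $j_1j_0=\alpha_e$. We have
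$\omega\circ j=\overline{\omega}$ and {\em reflection positivity}:
\begin{equation}
  \label{eq:rp}
  \omega(j(a)a)=\langle a\Omega,\Delta^{\pm1/2}a\Omega\rangle\geq0
  \qquad\mbox{for $a\in\A(S)$, resp.\ $a\in\A(S)'$.}
\end{equation}

As \Name{Haag} duality is not assumed, we also use the larger algebras
\[
  \B(K)=\bigcap_{S\supset K}\A(S),\qquad
  K\subset\R^s\mbox{ open, bounded and convex.}
\]
They are covariant under space translations, commute for disjoint regions and
satisfy $j(\B(K))=\B(rK)$. With $Q_L=(-L,L)^s$, the corresponding inclusion
of wedges gives for a translation by time $\tau$ and space vector $x$
\begin{equation}
  \label{eq:speed}
  \alpha_{(\tau,x)}(\B(Q_L))\subset\B(x+Q_{L+|\tau|}).
\end{equation}
Two theories with the same algebras $\A(K)$ have the same $\A(S)$ and the
same $\B(K)$.

The letter $C$ stands for constants which may change from line to line. We
put $\Phi(\delta)=\delta\log(\mathrm{e}+1/\delta)$ and $\Phi(0)=0$. This
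function is increasing, and $\Phi(\delta)\leq C\delta^{1/2}$ for
$\delta\leq2$.

Our first lemma is a stable version of the argument by repeated reflections
familiar from Euclidean field theory \cite{OS73}. Forms are antilinear in the
first entry.

\begin{lemma}\label{lem:form}
Let $\beta$ be an automorphism of a \Name{von Neumann} algebra $\N$ and $m$ a
positive sesquilinear form on $\N$ with $|m(a,b)|\leq\|a\|\|b\|$. If
$\dist(m(\beta a,a),[0,\infty))\leq\delta$ for all $\|a\|\leq1$, then
\[
  |m(\beta a,b)-m(a,b)|\leq C\,\Phi(\delta)\|a\|\|b\|
\]
with an absolute constant $C$.
\end{lemma}

\begin{proof}
We may assume $\delta\leq1$. On the diagonal the form
$m(\beta a,b)-m(a,\beta b)$ equals $2i\Im m(\beta a,a)$, so polarisation
gives
\begin{equation}
  \label{eq:sym}
  |m(\beta a,b)-m(a,\beta b)|\leq8\delta\|a\|\|b\|.
\end{equation}
Fix $\|a\|\leq1$. For $p\in\Z$ put $a_p=\beta^pa$ and $g(p)=\Re m(a_p,a)$,
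and for $p\neq0$ put $D(p)=(g(p)-g(0))/|p|$. Applying (\ref{eq:sym}) $|p|$
times we get
\[
  0\leq m(a_p-a,a_p-a)\leq g(2p)-2g(p)+g(0)+8|p|\delta ,
\]
that is $D(p)\leq D(2p)+4\delta$. Since $|g|\leq1$, it follows that
$D(\pm1)\leq2^{1-k}+4k\delta$ for all $k\geq0$. Optimising in $k$ yields
$D(\pm1)\leq C\Phi(\delta)$.

The hypothesis for $a-a_{-1}$, together with (\ref{eq:sym}), gives
\[
  -4\delta\leq\Re m(a_1-a,a-a_{-1})\leq D(1)+D(-1)+8\delta .
\]
Thus $|D(1)|\leq C\Phi(\delta)$. Now $D(1)$ is the real part of
$m(\beta a-a,a)$, whose imaginary part has modulus at most $\delta$. A second
polarisation finishes the proof.
\end{proof}

Consider two theories and their reflections $j,\tj$ in the same wall. Suppose
that an algebra $\N$ is localised on one side of this wall in both theories,
and that $j(\N)=\tj(\N)$. We define the {\em defect}
\[
  \delta(j,\N)=\sup\bigl\{\dist\bigl(\tw(j(a)a),[0,\infty)\bigr):
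  a\in\N,\ \|a\|\leq1\bigr\}.
\]
By (\ref{eq:rp}) it is at most the norm of $\tw-\omega$ on $\N\vee j(\N)$.
It does not change if $\N$ is replaced by $j(\N)$. Lemma \ref{lem:form}, with
$m(a,b)=\tw(\tj(a)b)$ and $\beta=\tj j$, says that
\begin{equation}
  \label{eq:jj}
  \bigl|\tw\bigl((j(a)-\tj(a))\,b\bigr)\bigr|
  \leq C\,\Phi(\delta(j,\N))\,\|a\|\|b\|,\qquad a,b\in\N .
\end{equation}

\begin{corollary}\label{cor:chain}
Let $(j_0,\tj_0,\N_0)$ and $(j_1,\tj_1,\N_1)$ be two such triples, with
defects $\delta_0,\delta_1$. If $a,\,j_0(b)\in\N_1$ and
$b,\,\tj_1(a)\in\N_0$, then
\[
  \bigl|\tw\bigl(a\,(j_1j_0-\tj_1\tj_0)(b)\bigr)\bigr|
  \leq C\bigl(\Phi(\delta_0)+\Phi(\delta_1)\bigr)\|a\|\|b\| .
\]
\end{corollary}

\begin{proof}
By locality and (\ref{eq:jj}) for $\N_1$ we may replace $\tw(a\,j_1j_0(b))$
by $\tw(a\,\tj_1j_0(b))$, which is the complex conjugate of
$\tw(\tj_1(a)j_0(b))$. By (\ref{eq:jj}) for $\N_0$ we may replace the latter
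by $\tw(\tj_1(a)\tj_0(b))$, the complex conjugate of
$\tw(a\,\tj_1\tj_0(b))$.
\end{proof}

Next we record that two normal states cannot differ much in many weakly
correlated places. This is a second moment argument in the spirit of
\Name{Kakutani}'s theorem \cite{Ka48}. We write
$\cov(X,Y)=\omega(XY)-\omega(X)\omega(Y)$, and $\widetilde{\cov}$ for the
same expression in $\tw$.

\begin{lemma}\label{lem:bessel}
Let $\omega,\tw$ be the states given by unit vectors $\Omega,\tO$ on a
\Name{von Neumann} algebra $\M$ for which $\Omega$ is separating. There is a
constant $C$ such that for every finite family of selfadjoint $X_x\in\M$
\[
  \sum_x|\tw(X_x)-\omega(X_x)|^2\leq
  C\max_x\sum_y\bigl(|\cov(X_x,X_y)|+|\widetilde{\cov}(X_x,X_y)|\bigr).
\]
\end{lemma}

\begin{proof}
Since $\Omega$ is cyclic for $\M'$, there is a unitary $u\in\M'$ such that
$\Psi=u\tO$ is not orthogonal to $\Omega$. The vector $\Psi$ still represents
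$\tw$ on $\M$. For $X=\sum c_xX_x$ with real coefficients we have
\[
  (\tw(X)-\omega(X))\langle\Psi,\Omega\rangle
  =\langle\Psi,(X-\omega(X))\Omega\rangle
  -\langle(X-\tw(X))\Psi,\Omega\rangle .
\]
If $\sigma$ is the maximum in the statement, each term on the right is
bounded by $(\sigma\sum c_x^2)^{1/2}$. Take $c_x=\tw(X_x)-\omega(X_x)$.
\end{proof}

The last lemma of this section takes the place of compactness. It is
essential that its hypothesis is uniform in both $a$ and $b$.

\begin{lemma}\label{lem:limit}
Let $K,K_1$ be two regions, and let $\theta_n$ be $*$-homomorphisms defined
on $\A(K)\vee\A(K_1)$ which map $\A(K)$, $\A(K_1)$ isomorphically onto
$\tA(K)$, $\tA(K_1)$. Assume $\tw\circ\theta_n\to\omega$ pointwise and
\begin{equation}
  \label{eq:cauchy}
  \sum_n\ \sup_{a,b}\,
  \bigl|\tw\bigl(a\,(\theta_{n+1}-\theta_n)(b)\bigr)\bigr|<\infty ,
\end{equation}
where $a$ and $b$ range over the unit balls of $\tA(K_1)$ and $\A(K)$. Then
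there is a unitary $W$ with $W\Omega=\tO$ and $\theta_n(b)\to WbW^*$ strongly
for $b\in\A(K)$. If $\N\subset\A(K)$ is a \Name{von Neumann} subalgebra and
$\theta_n(\N)=\tN$ does not depend on $n$, then $W\N W^*=\tN$.
\end{lemma}

\begin{proof}
Let $t_n\to0$ be the tails of the series. The vector $\tO$ is cyclic for
$\tA(K_1)$ and separating for $\tA(K)$. Hence $\theta_n(b)$ has a weak limit
$\theta(b)\in\tA(K)$, and
\begin{equation}
  \label{eq:tail}
  \bigl|\tw\bigl(a\,(\theta_n(b)-\theta(b))\bigr)\bigr|\leq t_n\|a\|\|b\|,
  \qquad a\in\tA(K_1),\ b\in\A(K).
\end{equation}
Put $\xi_n=(\theta_n(b)-\theta(b))\tO$. Given $\eta>0$, choose $c\in\A(K_1)$
with $\|(b-c)\Omega\|<\eta$, and write
\[
  \|\xi_n\|^2=\langle\theta_n(b-c)\tO,\xi_n\rangle
  +\langle\theta_n(c)\tO,\xi_n\rangle-\langle\theta(b)\tO,\xi_n\rangle .
\]
The first term is eventually bounded by $2\eta\|b\|$, because
$\tw\circ\theta_n\to\omega$. The second tends to zero by (\ref{eq:tail}), and
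the third by weak convergence. So $\theta_n(b)\to\theta(b)$ strongly, and
$\theta$ is a $*$-homomorphism with $\tw\circ\theta=\omega$. The formula
$Wb\Omega=\theta(b)\tO$ defines an isometry with $Wb=\theta(b)W$.

For $c\in\tN$ we apply (\ref{eq:tail}) to $b=\theta_n^{-1}(c)$ and find that
$\theta(\theta_n^{-1}(c))\to c$ weakly. Thus $\theta(\N)$ is weakly dense in
$\tN$. The case $\N=\A(K)$ shows that $W$ is onto. Then $\theta(\N)=W\N W^*$
is weakly closed and equals $\tN$.
\end{proof}

\section{Constructing the equivalence}
\label{sec:main}

To use lemma \ref{lem:bessel} we need bounds on vacuum correlations. The next
two lemmas concern a single theory, and their constants depend only on $s$
and $L\geq1$. For selfadjoint $Z$ we measure the low energy content by
\[
  w_Z(E)=\|1_{(0,E]}(P_0)Z\Omega\|,\qquad
  v_Z(T)^2=\int_0^\infty w_Z(u/T)^2\,\frac{du}{(1+u)^4}.
\]
Both are unchanged when $Z$ is translated. Lemma \ref{lem:ir} is a form of the
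cluster theorem of \Name{Araki}, \Name{Hepp} and \Name{Ruelle} \cite{AHR62}.
We include a proof because we need its two steps separately. They use the
commutator in ways known from \Name{Goldstone}'s theorem \cite{KRS66} and
from \cite{Fr85}.

\begin{lemma}\label{lem:ir}
Let $s\geq2$, and let $Z\in\B(Q_L)$, $Z'\in\B(x+Q_L)$ be selfadjoint.
\begin{enumerate}
\item[(a)] If $R\geq L$ and $RE\leq1$, then
  $w_Z(E)^2\leq C(RE)^{s-1}\|(1+RP_0)^{-2}Z\Omega\|^2$.
\item[(b)] If $T=|x|_\infty/2\geq2L$, then
  $|\cov(Z,Z')|\leq C\,v_Z(T)\,v_{Z'}(T)$.
\end{enumerate}
In particular, for all $x$,
\begin{equation}
  \label{eq:ahr}
  |\cov(Z,Z')|\leq C(1+|x|)^{-\min(s-1,2)}\|Z\|\|Z'\| .
\end{equation}
\end{lemma}

\begin{proof}
(a) Let $\psi=Z\Omega$. Take a smooth, even $g\geq0$ with integral $1$ and
support in $[-\frac12,\frac12]$, and put
\[
  k(E)=E\Bigl(\int g(\tau)\cos(\tau E)\,d\tau\Bigr)^2
  =-\int(g*g)'(\tau)\sin(\tau E)\,d\tau .
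\]
Then $0\leq k(E)\leq C(1+E)^{-4}$ for $E\geq0$, and $k(E)\geq E/2$ on $[0,1]$.
The function $F(y)=\langle\psi,k(RP_0)(U(y)+U(-y))\psi\rangle$ on $\R^s$ is an
integral over $|\tau|\leq1$ of the quantities
$\Im\omega(Z\alpha_{(R\tau,\pm y)}(Z))$. By (\ref{eq:speed}) and locality it
vanishes for $|y|_\infty>3R$. It is the \Name{Fourier} transform of a
positive measure, which therefore has a density bounded by $CR^sF(0)$. Hence
\[
  \langle\psi,k(RP_0)1_{|\mathbf P|\leq E}\,\psi\rangle
  \leq C(RE)^s\|(1+RP_0)^{-2}\psi\|^2 .
\]
Where $E/2<P_0\leq E$ we have $|\mathbf P|\leq E$ and $k(RP_0)\geq RE/4$. This
proves the bound for that energy shell, and we sum over $E,E/2,E/4,\dots$

(b) We have $\cov(Z,\alpha_{(\tau,0)}(Z'))=\int e^{i\tau E}d\mu(E)$, where
$\mu$ is the spectral measure of $P_0$ on $(0,\infty)$ between $Z\Omega$ and
$Z'\Omega$. By locality this function is real for $|\tau|<T$. So
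$\int\sin(\tau E)\,d\Re\mu(E)=0$ for these $\tau$. Let $h$ be a real, even
\Name{Schwartz} function with integral $1$ whose \Name{Fourier} transform is
supported in $(-1,1)$. Then
\[
  \int\bigl(h(TE-u)-h(TE+u)\bigr)\,d\Re\mu(E)=0\qquad\mbox{for all }u .
\]
Integrating over $u>0$ gives $\cov(Z,Z')=\int\kappa(TE)\,d\Re\mu(E)$ with
$\kappa(t)=\int_{|u|>t}h(u)\,du$. Now use $|\kappa(t)|\leq C(1+t)^{-3}$, the
\Name{Cauchy-Schwarz} inequality and an integration by parts.

For (\ref{eq:ahr}), note that (a) with $R=L$ and the bound $w_Z\leq\|Z\|$ give
$w_Z(E)^2\leq CE^{\min(s-1,2)}\|Z\|^2$ for all $E$.
\end{proof}

From here to the end of the section $s\geq3$. We call $Z$ {\em $\eta$-soft} if
\[
  w_Z(E)^2\leq C(\eta E^2+E^{5/2})\qquad\mbox{for all }E>0 .
\]
A sum of two $\eta$-soft operators is $\eta$-soft, with a larger constant. If
$Z,Z'$ in lemma \ref{lem:ir} are $\eta$-soft and of norm at most $1$, then
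\begin{equation}
  \label{eq:softcov}
  |\cov(Z,Z')|\leq C\bigl(\eta\,(1+|x|)^{-2}+(1+|x|)^{-5/2}\bigr).
\end{equation}
Let $e$ be a coordinate unit vector and put $Q^\sharp=(2L+3)e+Q_{L+2}$. This
cube is disjoint from $Q_L$.

\begin{lemma}\label{lem:soft}
Let $Z\in\B(Q_L)$ be selfadjoint with $\|Z\|\leq1$.
\begin{enumerate}
\item[(a)] If $j(Z)=-Z$ for the reflection in the wall $e^\perp$, then $Z$ is
  $0$-soft.
\item[(b)] If $0<\lambda\leq1$ and $|\omega(ZY)|\leq\lambda\|Y\|$ for all
  $Y\in\B(Q^\sharp)$, then $Z$ is $\lambda^{\gamma_0}$-soft, where
  $\gamma_0>0$ depends only on $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may take $e=e_1$, and only $E\leq1$ needs an argument. Let $\psi=Z\Omega$.

(a) We have $J\psi=-\psi$ and $\omega(Z)=0$. For $t\geq L$ the selfadjoint
operator $\alpha_{te}(Z)$ lies in the algebra of $\{y_1>0\}$. With $\Delta$
the modular operator of that algebra,
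\[
  \Delta^{1/2}U(te)\psi=JU(te)\psi=-U(-te)\psi .
\]
Since $\Delta$ commutes with translations along the wall, the two outer
expressions remain equal when $\psi$ is replaced by
$\varphi=1_{|P_2|,|P_3|\leq E}\,\psi$. As $\Delta^{1/2}$ is positive,
$\langle\varphi,U(te)\varphi\rangle\leq0$ for $|t|\geq2L$.

The function $f(t)=2E\max(1-E|t|,0)$ has a nonnegative \Name{Fourier}
transform which is at least $1$ on $[-E,E]$. Therefore
\[
  w_Z(E)^2\leq\|1_{|P_1|\leq E}\,\varphi\|^2
  \leq\int f(t)\langle\varphi,U(te)\varphi\rangle\,dt\leq8LE\|\varphi\|^2 .
\]
In the same way, by (\ref{eq:ahr}),
\[
  \|\varphi\|^2\leq\iint f(t)f(t')\,
  |\langle\psi,U(te_2+t'e_3)\psi\rangle|\,dt\,dt'\leq CE^2\log(2/E).
\]
Together these give $w_Z(E)^2\leq CE^{5/2}$.

(b) Let $F(\tau,t)=\langle\psi,e^{i\tau P_0}U(te)\psi\rangle$. By
(\ref{eq:speed}) and the hypothesis, $|F|\leq\lambda$ for $|\tau|\leq1$ and
$t\in I=[2L+2,2L+4]$. In $\tau$ the function is holomorphic and bounded by $1$
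on the upper half plane. The two-constants theorem gives
$|F(i,t)|\leq\lambda^{1/2}$ for $t\in I$. By the spectrum condition
$F(i,\cdot)$ is holomorphic and bounded by $1$ on the strip $|\Im t|<1$. We
apply the two-constants theorem to this strip slit along $I$ and obtain, for
some $\gamma_0>0$ depending only on $L$,
\[
  \langle\psi,e^{-P_0}\psi\rangle=F(i,0)\leq\nu:=\lambda^{2\gamma_0}.
\]
Put $R=L\nu^{-1/4}$. Splitting the spectrum at $P_0=1$ we get
$\|(1+RP_0)^{-2}\psi\|^2\leq C\nu$. For $E\leq1/R$, lemma \ref{lem:ir}(a) gives
$w_Z(E)^2\leq C(RE)^2\nu$. For $1/R\leq E\leq1$ the same bound holds because
$w_Z(1)^2\leq C\nu$. Finally $R^2\nu=L^2\lambda^{\gamma_0}$.
\end{proof}

Now consider two theories on one \Name{Hilbert} space with the same time-zero
algebras. Fix $L$ and $e\in\{e_1,e_2,e_3\}$, and let
$Q_L^\pm=\{y\in Q_L:\pm y\cdot e>0\}$. We denote by $\delta_{e,L}(x)$ the
defect $\delta(j,\B(x+Q_L^\pm))$ for the wall $x+e^\perp$. Let
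$\Lambda\subset\R^3\subset\R^s$ be the set of points whose three coordinates
are nonnegative multiples of $\frac12$.

\begin{prop}\label{prop:sum}
$\displaystyle\sum_{x\in\Lambda}
\frac{\Phi(\delta_{e,L}(x))}{(1+|x|)^2}<\infty$.
\end{prop}

\begin{proof}
Write $\delta=\delta_{e,L}$ and $\Lambda_R=\{x\in\Lambda:|x|\leq R\}$.
Constants may now depend on the two theories, but not on $x$ or on $R$, which
we take large. Let $\varepsilon(x)$ be the norm of $\tw-\omega$ on
$\B(x+Q_{3L+5})$, so that $\delta(x)\leq\varepsilon(x)$. For $x\in\Lambda$ all
these algebras lie in one half-space algebra, which serves as $\M$ in lemma
\ref{lem:bessel}. We apply that lemma and (\ref{eq:ahr}) to selfadjoint
contractions on which the norms $\varepsilon(x)$ are attained, and find
$\sum_{\Lambda_R}\varepsilon(x)^2\leq CR$. Let $G\subset\Lambda_R$ be the set
where $\varepsilon(x)\leq R^{-1/2}$. Then
\begin{equation}
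  \label{eq:bad}
  \sum_{x\in\Lambda_R\setminus G}\delta(x)
  \leq R^{1/2}\sum_{x\in\Lambda_R}\varepsilon(x)^2\leq CR^{3/2}.
\end{equation}

Let $x\in G$, and let $j,\tj$ be the reflections in $x+e^\perp$. Choose a
contraction $a\in\B(x+Q_L^+)$ such that $Z=j(a)a$ satisfies
$\dist(\tw(Z),[0,\infty))\geq\delta(x)/2$. Put $X_x=\Im Z$. Put $X'_x=\Re Z$ if
$\tw(\Re Z)<0$, and $X'_x=0$ otherwise. Since $\omega(Z)\geq0$,
\begin{equation}
  \label{eq:split}
  \delta(x)/2\leq|(\tw-\omega)(X_x)|+|(\tw-\omega)(X'_x)| .
\end{equation}
We claim that $X_x$ and $X'_x$ are $R^{-\gamma_0/4}$-soft in {\em both}
theories. Below, $Y$ is a contraction in $\B(x+Q^\sharp)$. It commutes with
$\B(x+Q_L)$. So a bound on the expectation of $HY$ for all such $Y$, where
$H\in\B(x+Q_L)$, implies the same bound for $H^*$, $\Re H$ and $\Im H$.

Consider $X_x$ first. We have $j(Z)=Z$ and $j$ is antilinear, so
$j(X_x)=-X_x$. Lemma \ref{lem:soft}(a) applies in the first theory. For the
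second theory write
\[
  X_x=\Im(\tj(a)a)+\Im H,\qquad H=(j(a)-\tj(a))\,a .
\]
The first summand is odd under $\tj$. Both $a$ and $aY$ lie in
$\B(x+Q^+_{3L+5})$, whose defect is at most $\varepsilon(x)$. So (\ref{eq:jj})
gives $|\tw(HY)|\leq C\Phi(\varepsilon(x))\leq CR^{-1/4}$, and lemma
\ref{lem:soft}(b) applies to $\frac12\Im H$.

Now suppose $\tw(\Re Z)<0$. Then $0\leq\omega(Z)\leq\varepsilon(x)$. The
\Name{Cauchy-Schwarz} inequality for the positive form (\ref{eq:rp}) gives
\[
  |\omega(ZY)|=|\omega(j(a)\,aY)|\leq\omega(j(a)a)^{1/2}\leq R^{-1/4}.
\]
Consequently $|\tw(ZY)|\leq R^{-1/4}+\varepsilon(x)\leq2R^{-1/4}$. Lemma
\ref{lem:soft}(b) applies to $X'_x$ in both theories, and the claim is proved.

By (\ref{eq:split}), (\ref{eq:softcov}) and lemma \ref{lem:bessel} for the two
families $X_x$, $X'_x$,
\[
  \sum_{x\in G}\delta(x)^2\leq C(R^{1-\gamma_0/4}+R^{1/2})\leq CR^{1-2\gamma}
\]
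for some $\gamma\in(0,\frac14]$. The set $\Lambda_R$ has at most $CR^3$ points.
The \Name{Cauchy-Schwarz} inequality and (\ref{eq:bad}) thus give
$\sum_{\Lambda_R}\delta(x)\leq CR^{2-\gamma}$. Since
$\Phi(\delta)\leq C\delta\log R+\Phi(R^{-2})$, we conclude that
\[
  \sum_{x\in\Lambda_R}\Phi(\delta(x))\leq CR^{2-\gamma}\log R .
\]
Summation over dyadic shells proves the proposition.
\end{proof}

\begin{theorem}[main theorem]\label{th:main}
Let $(\A,U,\Omega)$ and $(\tA,\tU,\tO)$ be theories in $d\geq4$ dimensions.
Assume there is a unitary $V$ with $V\A(K^\diamond)V^*=\tA(K^\diamond)$ for all
double cones based on the time-zero hyperplane.

Then there is a unitary $W$ such that $W\Omega=\tO$, $WU(g)W^*=\tU(g)$ for all
$g$, and $W\A(O)W^*=\tA(O)$ for all double cones $O$.
\end{theorem}

\begin{proof}
We may assume $V=1$. We first choose a path to infinity, by the method of
random rays used to prove transience of $\Z^3$ \cite{LP16}. For a unit vector
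$u$ in the open positive octant of $\R^3$ let $x_0,x_1,\dots$ be the successive
values of the integer part of $tu$, $t\geq0$, taken in each coordinate. For
almost every $u$ each step $x_{n+1}-x_n$ is one of $e_1,e_2,e_3$. The
directions whose path visits a given point $x$ have measure at most
$C(1+|x|)^{-2}$. By proposition \ref{prop:sum} and \Name{Fubini}'s theorem,
almost every $u$ therefore satisfies the countably many conditions
\begin{equation}
  \label{eq:ray}
  \sum_n\Phi(\delta_{e,L}(x_n+z))<\infty,\qquad
  e\in\{e_1,e_2,e_3\},\ L\in\mathbb N,\ z\in(\tfrac12\Z)^3 .
\end{equation}
Here we have used that $x_n+z\in\Lambda$ for all but finitely many $n$. Fix such
a $u$ and put
\[
  \theta_n=\ta_{-x_n}\alpha_{x_n}.
\]
These automorphisms preserve every $\A(K)$. For local $b$, any weak limit point
of $\alpha_{x_n}(b)$ commutes with the whole net and hence equals $\omega(b)1$.
So $\tw(\theta_n(b))=\tw(\alpha_{x_n}(b))\to\omega(b)$.

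Let $\rho\in\mathbb N$, $K=Q_\rho$ and $K_1=K-(2\rho+2)(e_1+e_2+e_3)$. We verify
(\ref{eq:cauchy}). Write $x=x_n$, $e=x_{n+1}-x_n$. For $a\in\A(K_1)$ and
$b\in\A(K)$,
\[
  \tw\bigl(a\,(\theta_{n+1}-\theta_n)(b)\bigr)
  =\tw\bigl(a'\,(\alpha_e-\ta_e)(b')\bigr),\qquad
  a'=\ta_{x+e}(a),\quad b'=\alpha_x(b).
\]
Take the walls with normal $e$ through $y_0=x-(\rho+1)e$ and $y_1=y_0+e/2$.
Then $j_1j_0=\alpha_e$ and $\tj_1\tj_0=\ta_e$. Both walls separate the
localisation region of $a'$ from that of $b'$, and with $L=3\rho+2$ we have
\[
  a',\ j_0(b')\in\B(y_1+Q_L^-),\qquad b',\ \tj_1(a')\in\B(y_0+Q_L^+).
\]
By corollary \ref{cor:chain} the $n$-th term of (\ref{eq:cauchy}) is at most
$C\Phi(\delta_{e,L}(y_0))+C\Phi(\delta_{e,L}(y_1))$. This is summable by
(\ref{eq:ray}).

Lemma \ref{lem:limit} gives a unitary $W$ for each $\rho$. These unitaries
agree on the dense set $\A(Q_1)\Omega$. Thus a single $W$ satisfies
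$W\Omega=\tO$ and preserves all time-zero algebras. It then preserves every
$\A(S)$ and carries its modular group for $\Omega$ to that for $\tO$. So $W$
intertwines the boosts of all wedges based on the time-zero hyperplane, and
these generate the connected \Name{Poincar\'e} group. The statement on arbitrary
double cones follows by covariance.
\end{proof}

\noindent{\em Remark:} In \cite{We11} agreement on half of the hyperplane is
enough. The same is true here, provided that in both theories
$j(\A(K))=\A(rK)$ for all boxes $K$ and coordinate walls. Then the $\A(K)$ have
all the properties of the $\B(K)$ that we used and may replace them. Choose the
coordinates so that the half-hyperplane is $\{y_1+y_2+y_3>0\}$. It contains
$x+Q_{3L+5}$ for all but finitely many $x\in\Lambda$, and $\theta_n$ maps $\A(K)$
onto $\tA(K)$ for large $n$. Omitting finitely many terms from each series leaves
the proofs unchanged.

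\section{Examining two dimensions}
\label{sec:two}

In one space dimension a position dependent rotation of the fields can be
unitarily implemented. We use this to let a particle species disappear at
spatial infinity. Infinite tensor products are taken with respect to the vacua.

\begin{theorem}\label{th:counter}
Let $d=2$. Let $\A$ be the tensor product of the free scalar theories with
squared masses $1+4^{-k}$, $k\geq1$, and let $\tA$ be the tensor product of $\A$
with the free scalar theory of mass $1$. There is a unitary $V$ with
$V\A(K)V^*=\tA(K)$ for all bounded intervals $K$, but the two theories are not
equivalent.
\end{theorem}

\begin{proof}
Both nets are second quantised free nets and are theories in our sense. States
of two or more particles have mass at least $2$. So $1$ is an eigenvalue of the
mass operator of $\tU$ but not of that of $U$, and the theories are inequivalent.

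Let $\mathfrak k$ be a real \Name{Hilbert} space with orthonormal basis
$(e_k)_{k\geq1}$, and $\tilde{\mathfrak k}=\R e_0\oplus\mathfrak k$. Put
$M^2e_k=(1+4^{-k})e_k$ and $\widetilde M^2=1\oplus M^2$. The algebra $\A(K)$ is
generated by the \Name{Weyl} operators of the \Name{Cauchy} data
$f,g\in C_c^\infty(K,\mathfrak k)$, in the \Name{Fock} representation with
one-particle map
\[
  (f,g)\mapsto h^{-1/4}f+ih^{1/4}g,\qquad h=-\partial^2+M^2 .
\]
The same holds for $\tA$ with $\tilde{\mathfrak k}$ and $\widetilde M$.

Define orthogonal maps $\Gamma_n$ of $\mathfrak k$ onto $\tilde{\mathfrak k}$ by
\[
  \Gamma_ne_k=e_k\quad(k<n),\qquad\Gamma_ne_n=e_0,\qquad
  \Gamma_ne_k=-e_{k-1}\quad(k>n).
\]
Let $R_n(\vartheta)$ be the rotation by $\vartheta$ in the plane of $e_0,e_n$,
with $R_n(\pi/2)e_0=e_n$. Then $\Gamma_{n+1}=R_n(\pi/2)\Gamma_n$. Choose a smooth
function $\vartheta$ on $[1,2]$ which is $0$ near $1$ and $\pi/2$ near $2$, and set
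\[
  \Gamma(x)=R_n\bigl(\vartheta(2^{-n}(|x|+2))\bigr)\Gamma_n
  \quad\mbox{on}\quad I_n=\{x:2^n\leq|x|+2\leq2^{n+1}\},\quad n\geq1 .
\]
This is a smooth family of orthogonal maps. Multiplication by it is a symplectic
bijection between the \Name{Cauchy} data of the two theories which preserves
supports. It remains to implement this bijection by a unitary.

Put $\tilde h=\Gamma^*(-\partial^2+\widetilde M^2)\Gamma$, and let
\[
  A(x)=\Gamma(x)^*\Gamma'(x),\qquad
  B(x)=\Gamma(x)^*\widetilde M^2\Gamma(x)-M^2+A(x)^*A(x).
\]
On $I_n$ the \Name{Hilbert-Schmidt} norms satisfy $\|A(x)\|_2\leq C2^{-n}$ and
$\|B(x)\|_2\leq C4^{-n}$. For the second bound note that $\Gamma(x)$ fixes
$e_1,\dots,e_{n-1}$, while on the orthogonal complements of these vectors
$M^2-1$ and $\widetilde M^2-1$ have \Name{Hilbert-Schmidt} norm at most $C4^{-n}$.
Since $I_n$ has length $2^{n+1}$, both $\|A(x)\|_2$ and $\|B(x)\|_2$ are bounded
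and square integrable.

The quadratic forms of $h$ and $\tilde h$ are equivalent to that of
$h_0=1-\partial^2$, and their difference is
\[
  \langle f',Ag\rangle+\langle Af,g'\rangle+\langle f,Bg\rangle .
\]
The operators $Ah_0^{-1/2}$ and $Bh_0^{-1/2}$ are \Name{Hilbert-Schmidt}, because
$(1+p^2)^{-1/2}$ is square integrable on $\R$, and $\partial h_0^{-1/2}$ is
bounded. For $0\leq z\leq\frac12$ equivalence of the forms implies that
$\tilde h^{z}h^{-z}$ and $\tilde h^{-z}h^{z}$ extend to bounded invertible
operators. Call their difference $D_z$. The matrix element
$\langle\xi,D_{1/2}\eta\rangle$ is the difference of the two forms at
$f=\tilde h^{-1/2}\xi$, $g=h^{-1/2}\eta$. So $D_{1/2}$ is \Name{Hilbert-Schmidt}.

For $\xi,\eta$ of compact spectral support for $\tilde h$ and $h$ respectively,
the function $\phi(z)=\langle\tilde h^{\bar z}\xi,h^{-z}\eta\rangle$ is entire and
bounded on vertical strips. The \Name{Poisson} formula for a strip reads
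\[
  \phi(z)=\int\bigl(\phi(z+\tfrac14+it)+\phi(z-\tfrac14+it)\bigr)
  \frac{dt}{\cosh2\pi t}.
\]
Subtracting the cases $z=\frac14$ and $z=-\frac14$ we obtain
\[
  D_{1/4}=\int\tilde h^{it}D_{1/2}h^{-it}\,\frac{dt}{\cosh2\pi t}.
\]
Hence $D_{1/4}$ is \Name{Hilbert-Schmidt} too.

Up to the unitary $\Gamma$, the symplectic map which our bijection induces on the
one-particle spaces is
$\xi+i\eta\mapsto\tilde h^{-1/4}h^{1/4}\xi+i\tilde h^{1/4}h^{-1/4}\eta$ for real
$\xi,\eta$. It is bounded and invertible, and its antilinear part is
$-\frac12D_{1/4}$ composed with complex conjugation. By \Name{Shale}'s theorem
\cite{Sh62} a bounded invertible symplectic map with \Name{Hilbert-Schmidt}
antilinear part is unitarily implemented on \Name{Fock} space. The implementing
unitary is the required $V$.
\end{proof}

\section{Applications to conformal nets}
\label{sec:conf}

With conformal symmetry we can shrink a region to a point instead of moving it to
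infinity. By a {\em conformal net} we mean either a local \Name{M\"obius} covariant
net on the circle in its vacuum representation \cite{GL96}, restricted to the
line, in which case $s=1$; or a theory in $d\geq3$ which is conformally covariant
in the sense of \cite{BGL93}. Diffeomorphism covariance is not assumed. Regions
are now open balls in $\R^s$, and equivalence refers to the conformal group and to
the algebras of conformal images of these regions.

We use the following facts from \cite{BGL93,GL96}; for $d\geq3$ they are the
conformal images of the statements on half-spaces in section \ref{sec:prep}. The
modular group of $\A(K)$ is given by a one-parameter group of conformal
transformations determined by $K$. Its modular conjugation acts on the algebras of
balls as the inversion in $\partial K$. The product of the conjugations of two
concentric balls is the corresponding dilation. Thus spheres can serve as walls in
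corollary \ref{cor:chain}.

Further, for selfadjoint contractions $X,Y$ localised in balls of radius $\ell$
about $x,y$,
\begin{equation}
  \label{eq:confcov}
  |\cov(X,Y)|\leq C(1+|x-y|/\ell)^{-1}.
\end{equation}
For $s\geq2$ this is (\ref{eq:ahr}) after a dilation. For $s=1$ it follows from the
cluster theorem of \Name{Fredenhagen} and \Name{J\"or\ss} \cite{FJ96}: operators
with zero vacuum expectation, localised in intervals $(t_1,t_2)$ and $(t_3,t_4)$
with $t_2<t_3$, satisfy
$|\omega(XY)|\leq\frac{(t_2-t_1)(t_4-t_3)}{(t_3-t_1)(t_4-t_2)}\|X\|\|Y\|$.

\begin{theorem}\label{th:conf}
Let $\A$, $\tA$ be conformal nets and $K_0$ a ball. Assume there is a
$*$-isomorphism $\pi:\A(K_0)\to\tA(K_0)$ with $\pi(\A(K))=\tA(K)$ for all balls
$K\subset K_0$. Then $\A$ and $\tA$ are equivalent.
\end{theorem}

\begin{proof}
We identify the two algebras by $\pi$. Then $\tw$ is a normal state on $\A(K_0)$,
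hence a vector state, and lemma \ref{lem:bessel} applies. Take a cube $Q$ with
closure in $K_0$. For large $n$ let $\ell=4^{-n}$, and for $y$ in the grid
$Q\cap\ell\Z^s$ let $\varepsilon_n(y)$ be the norm of $\tw-\omega$ on the algebra
of the ball of radius $(16+\sqrt s)\ell$ about $y$. By (\ref{eq:confcov}) and lemma
\ref{lem:bessel},
\[
  \sum_y\varepsilon_n(y)^2\leq C\ell^{1/2-s}.
\]
The mean of $\Phi(\varepsilon_n)\leq C\varepsilon_n^{1/2}$ over the grid is
therefore at most $C\ell^{1/8}$. If $y_n(x)$ is the grid point nearest to $x$, it
follows that $\sum_n\Phi(\varepsilon_n(y_n(x)))$ is integrable over $Q$. Choose a
point where it is finite and take this point as origin. Then the norms
$\varepsilon_n'$ of $\tw-\omega$ on the balls of radius $16\cdot4^{-n}$ about $0$
satisfy
\[
  \sum_n\Phi(\varepsilon'_n)<\infty .
\]

Let $\alpha,\ta$ be the actions of the dilation $y\mapsto y/4$ and put
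$\theta_n=\ta^{-n}\pi\alpha^n$ for large $n$. Write $K(t,t')$ for the ball whose
diameter is the segment from $te_1$ to $t'e_1$. We apply lemma \ref{lem:limit}
with $K=K(\frac14,\frac12)$ and $K_1=K(8,16)$. Since $\varepsilon'_n\to0$, we have
$\tw\circ\theta_n\to\omega$ on $\A(K)\vee\A(K_1)$. For $a\in\tA(K_1)$ and
$b\in\A(K)$,
\[
  \tw\bigl(a\,(\theta_{n+1}-\theta_n)(b)\bigr)
  =\tw\bigl(a'\,(\alpha-\ta)(b')\bigr),\qquad
  a'=\ta^{n+1}(a),\quad b'=\alpha^n(b).
\]
Let $j_0,j_1$ belong to the spheres about $0$ of radii $\ell$ and $\ell/2$. Then
$j_1j_0=\alpha$, $\tj_1\tj_0=\ta$, and
\[
  a',\ j_0(b')\in\N_1:=\A(\ell K(2,4)),\qquad
  b',\ \tj_1(a')\in\N_0:=\A(\ell K(\tfrac1{16},\tfrac12)).
\]
These algebras and their mirror images $j_1(\N_1)$, $j_0(\N_0)$ are localised in
the ball of radius $16\ell$. So both defects are at most $\varepsilon'_n$, and
corollary \ref{cor:chain} gives (\ref{eq:cauchy}).

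We obtain a unitary $W$ with $W\Omega=\tO$ and $W\A(K_2)W^*=\tA(K_2)$ for all balls
$K_2\subset K$. It intertwines the modular groups of these algebras. Their
generators, as elements of the conformal \Name{Lie} algebra, depend analytically on
centre and radius. They thus span the same space as the generators belonging to all
balls, and this space generates the \Name{Lie} algebra. Hence $W$ intertwines $U$
and $\tU$, and by covariance the two nets.
\end{proof}

For split chiral nets theorem \ref{th:conf} follows from \cite{We11}. The motivation
there was a proposal of \Name{Longo} for constructing new models, which we can now
treat in general. A standard half-sided modular inclusion of factors
$(\Omega,\N\subset\M)$ determines a strongly additive \Name{M\"obius} covariant net
$\A_0$. For selfadjoint $X\in\N$ let $\Omega_X$ be \Name{Araki}'s perturbation of
$\Omega$ relative to $\M$. Then $(\Omega_X,\N\subset\M)$ is half-sided modular
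again. If it is standard, it determines a second net $\A_X$.

\begin{corollary}
Whenever $\A_X$ is defined, it is equivalent to $\A_0$.
\end{corollary}

\begin{proof}
By \cite{We11}, section 1.3, $\A_X(I)=\A_0(I)$ for all intervals $I\subset(0,1)$.
Apply theorem \ref{th:conf}.
\end{proof}

\noindent{\em Remark:} For theories without conformal symmetry a bounded region is
not enough. Free fields of different masses are locally isomorphic \cite{EF74}.

\section{Discussion}
\label{sec:discuss}

In four or more dimensions the time-zero net in the vacuum representation determines
a theory, however many degrees of freedom it has. In two dimensions some further
condition, such as the split property, is needed. The difference reflects a simple
fact about lattices: a square summable function on $\Z^3$ is summable along almost
every ray, while on $\Z$ it need not be summable.

The lattice $\Z^2$ is the borderline case, and we have not settled $d=3$ without
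conformal symmetry. Lemma \ref{lem:bessel} gives at best square summability of the
defect, which in the plane does not provide a path along which it is summable. The
counterexample does not carry over either, since its proof needs $(1+p^2)^{-1/2}$
to be square integrable.

Two variants of \Name{Weiner}'s results also remain open without the split
property. One is agreement on a half-hyperplane when the modular conjugations are
not known to act on the local algebras. The other is his chiral statement in which
only intervals with endpoints in $\mathbb N$ are matched. There the region of
comparison can shrink to one point only, whereas our proof has to choose a good
point among many.

\begin{thebibliography}{AHR62}

\bibitem[AHR62]{AHR62} H.~Araki, K.~Hepp, D.~Ruelle: On the asymptotic behaviour of
Wightman functions in space-like directions. Helv. Phys. Acta 35 (1962) 164--174.

\bibitem[BGL93]{BGL93} R.~Brunetti, D.~Guido, R.~Longo: Modular structure and
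duality in conformal quantum field theory. Commun. Math. Phys. 156 (1993) 201--219.

\bibitem[BW75]{BW75} J.~Bisognano, E.~Wichmann: On the duality condition for a
Hermitian scalar field. J. Math. Phys. 16 (1975) 985--1007.

\bibitem[DL84]{DL84} S.~Doplicher, R.~Longo: Standard and split inclusions of von
Neumann algebras. Invent. Math. 75 (1984) 493--536.

\bibitem[EF74]{EF74} J.-P.~Eckmann, J.~Fr\"ohlich: Unitary equivalence of local
algebras in the quasifree representation. Ann. Inst. H. Poincar\'e A 20 (1974)
201--209.

\bibitem[FJ96]{FJ96} K.~Fredenhagen, M.~J\"or\ss: Conformal Haag-Kastler nets,
pointlike localized fields and the existence of operator product expansions.
Commun. Math. Phys. 176 (1996) 541--554.

\bibitem[Fr85]{Fr85} K.~Fredenhagen: A remark on the cluster theorem. Commun. Math.
Phys. 97 (1985) 461--463.

\bibitem[GL95]{GL95} D.~Guido, R.~Longo: An algebraic spin and statistics theorem.
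Commun. Math. Phys. 172 (1995) 517--533.

\bibitem[GL96]{GL96} D.~Guido, R.~Longo: The conformal spin and statistics theorem.
Commun. Math. Phys. 181 (1996) 11--35.

\bibitem[Ha55]{Ha55} R.~Haag: On quantum field theories. Dan. Mat. Fys. Medd. 29,
no.~12 (1955).

\bibitem[HW57]{HW57} D.~Hall, A.~S.~Wightman: A theorem on invariant analytic
functions with applications to relativistic quantum field theory. Mat. Fys. Medd.
Dan. Vid. Selsk. 31, no.~5 (1957).

\bibitem[Ka48]{Ka48} S.~Kakutani: On equivalence of infinite product measures. Ann.
of Math. 49 (1948) 214--224.

\bibitem[KRS66]{KRS66} D.~Kastler, D.~W.~Robinson, J.~A.~Swieca: Conserved currents
and associated symmetries; Goldstone's theorem. Commun. Math. Phys. 2 (1966)
108--120.

\bibitem[LP16]{LP16} R.~Lyons, Y.~Peres: Probability on Trees and Networks.
Cambridge University Press, 2016.

\bibitem[MN24]{MN24} V.~Morinelli, K.-H.~Neeb: From local nets to Euler elements.
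Adv. Math. 458 (2024); arXiv:2312.12182.

\bibitem[OS73]{OS73} K.~Osterwalder, R.~Schrader: Axioms for Euclidean Green's
functions. Commun. Math. Phys. 31 (1973) 83--112.

\bibitem[Sh62]{Sh62} D.~Shale: Linear symmetries of free boson fields. Trans. Amer.
Math. Soc. 103 (1962) 149--167.

\bibitem[We11]{We11} M.~Weiner: An algebraic version of Haag's theorem. Commun.
Math. Phys. 305 (2011) 469--485; arXiv:1006.4726.

\end{thebibliography}

\end{document}
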